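\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Fock Models and the Segal--Bargmann Transform\\ for Arbitrary Harish-Chandra Supermodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Fock model and a Segal--Bargmann transform for every Harish-Chandra supermodule of a Lie supergroup whose even part is linear reductive. This includes every irreducible unitary representation of a real linear reductive group. The Fock space is a reproducing kernel Hilbert space of entire functions of exponential type on the associated variety, and this variety is the joint point spectrum of the annihilation operators. For unitary representations we prove a universal lower bound for the exponential type, which is attained by minimal representations. For the minimal representation of $\mf{osp}(p,q|2n)$ we compute the Fock model and the transform explicitly, without the restriction $q=2$.
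\end{abstract}

\section{Introduction}

Up to a constant, the integral
\[
\SB f(z)=\exp\big({-}\tfrac12z^2\big)\int_{\R^m}\exp\big(2x\cdot z-x^2\big)f(x)\,\mathrm dx
\]
maps $L^2(\R^m)$ unitarily onto a Hilbert space of entire functions \cite{Bargmann}. Its kernel is a family of joint eigenvectors of the annihilation operators, the coherent states. In representation theory it relates two models of the metaplectic representation. Its even part starts from functions on a real nilpotent orbit and ends with holomorphic functions on the associated variety.

Hilgert, Kobayashi, M\"ollers and {\O}rsted \cite{HKMO} extended this picture to minimal representations of Hermitian groups of tube type, and read it as a quantisation of the Kostant--Sekiguchi correspondence. M\"ollers \cite{Mollers} treated unitary highest weight representations of scalar type. Outside the Hermitian case, Brylinski and Kostant \cite{BK} found Fock models for minimal representations; see also \cite{AF,AB}. There an element of $\mf p$ acts as a multiplication operator minus its adjoint, and the adjoint is no longer a differential operator. All these constructions rest on explicit norm formulas for a multiplicity-free family of $K$-types.

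Barbier, Claerebout and De Bie \cite{BCD} proposed to carry this theory over to Lie supergroups. They did so for the minimal representation of $\mf{osp}(p,q|2n)$ constructed in \cite{BF}, but only for $q=2$, the Hermitian case. Further examples appear in \cite{BC,Claerebout}.

In this article we show that a Segal--Bargmann transform exists without any assumption of minimality, highest weight or multiplicity one. Let $V$ be a Harish-Chandra supermodule with a Hilbert globalisation $H$. A finite-dimensional generating subspace, for instance the sum of the lowest $K$-types of an irreducible $V$, defines a filtration. Splitting it orthogonally identifies $H$ with a completion of $\operatorname{gr}V$. This formal step is known, see \cite{Brylinski,ES}. It only produces formal power series, and the problem is whether they converge. Our main result (Theorem~\ref{ThGrowth}) is that in degree $k$ the norm is always $k!$ times the coefficient norm, up to a factor $C^{\pm k}$. It has the following consequences.
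\begin{itemize}\itemsep=0pt
\item $H$ is a reproducing kernel Hilbert space of entire sections of exponential type on the associated variety of $V$. It contains all sections of sufficiently small type.
\item Coherent states exist in $H$ exactly over the points of the associated variety, and they form the kernel of the transform.
\end{itemize}
For irreducible unitary representations we also show that `sufficiently small' can be taken to mean less than $\sqrt2/|\beta|$, where $\beta$ is a longest weight of $\mf p$. This constant is optimal. To our knowledge these statements are new already for Lie groups.

The proof of the main estimate combines Schmid's theorem on analytic vectors with a majorant argument in the style of Riquier \cite{Riquier}. The sharp constant comes from a positivity argument, which is an operator analogue of Carne's bound for random walks \cite{Carne}.

We do not determine the exact growth of the coherent states of a general representation. We expect it to be given by the K\"ahler potential of Kronheimer and Vergne \cite{Kronheimer,Vergne}, but do not prove this. We express the norm, up to equivalence, as an integral only for ladder representations. Finally, an indefinite invariant form becomes a Bessel--Fischer product only under an orthogonality hypothesis, which we verify for the minimal representation of $\mf{osp}(p,q|2n)$.

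\subsection{Structure of the paper}

Section~\ref{SecPrel} fixes the notation and recalls the result on analytic vectors that we need. In Section~\ref{SecFock} we define the Fock space, prove the main estimate (Theorem~\ref{ThGrowth}) and obtain the reproducing kernel (Corollary~\ref{CorKernel}). Section~\ref{SecSB} introduces the transform, describes its kernel (Theorem~\ref{ThCoherent}) and computes the action of $\mf g$ (Proposition~\ref{PropModel}).

Section~\ref{SecType} deals with unitary representations. It contains the universal bound (Theorem~\ref{ThType}) and its optimality (Proposition~\ref{PropLadder}). In Section~\ref{SecOsp} everything is made explicit for $\mf{osp}(p,q|2n)$ (Theorem~\ref{ThOsp}). The majorant argument is postponed to Appendix~\ref{App}.

\section{Preliminaries and notations}\label{SecPrel}

A subscript $\C$ indicates complexification. The letter $C$ denotes positive constants which may change from line to line. They may depend on the module, but never on the degree $k$ or on the vectors under consideration.

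\subsection{Harish-Chandra supermodules}

Let $(G,\mf g)$ be a Lie supergroup, given as a Harish-Chandra pair with $\mf g=\mf g_0\oplus\mf g_1$. We assume that $G$ is the identity component of the group of real points of a reductive algebraic group. The case $\mf g_1=0$ is allowed. Let $\theta$ be a Cartan involution, $K=G^\theta$ and $\mf g_0=\mf k\oplus\mf p$. Fix an invariant form on $\mf g_0$ which is positive on $\mf p$ and negative on $\mf k$, with $\mf k\perp\mf p$. It defines $K$-invariant Hermitian norms $|\cdot|$ on $\mf g_{0,\C}$ and on its dual. The non-negative Casimir operator of $K$ is denoted by $\Omega_K$.

\begin{Definition}
A \textit{Harish-Chandra supermodule} is a finitely generated admissible $\mathbb Z_2$-graded $(\mf g_\C,K)$-module $V$, see \cite{Alldridge}. A \textit{Hilbert globalisation} of $V$ is a continuous representation $\pi$ of $G$ on a Hilbert space $H$ whose space of $K$-finite vectors is $V$. We require that $K$ acts unitarily and that the even and odd parts are orthogonal.
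\end{Definition}

As a $(\mf g_{0,\C},K)$-module, $V$ has finite length, so Hilbert globalisations exist \cite{Wallach}. Every irreducible unitary representation of $G$ is an example. From now on $V$ and $H$ are fixed. We write $(\cdot\,,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $H$.

\subsection{The associated variety}\label{SSAV}

Choose a finite-dimensional graded $K$-stable subspace $V_0$ which generates $V$, and set
\[
V_k:=U_k(\mf g_\C)V_0,\qquad F_k:=V_k/V_{k-1},\qquad F:=\bigoplus_{k\geq0}F_k .
\]
Let $\sigma_k\colon V_k\to F_k$ be the quotient map. The space $F$ is a module over the supersymmetric algebra $S(\mf g_\C)$, and $\mf k$ acts on it by zero. It is therefore a module over the superpolynomials $S(\mf p_\C)\otimes\Lambda(\mf g_{1,\C})$. We write $T_X$ for multiplication by $X\in\mf g_\C$.

Put $d=\dim\mf g_1$. By the Poincar\'e--Birkhoff--Witt theorem,
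\begin{equation}\label{EqShift}
V_k=U_{k-d}(\mf g_{0,\C})V_d\qquad\text{for }k\geq d .
\end{equation}
For $z\in\mf p_\C^*$ let $\mf m_z\subset S(\mf p_\C)$ be the maximal ideal of $z$, and let $F(z):=F/\mf m_zF$ be the fibre of $F$ at $z$. The \textit{associated variety} is
\[
\AV(V):=\{z\in\mf p_\C^*\colon F(z)\neq0\}.
\]
It does not depend on $V_0$ and is a finite union of nilpotent $K_\C$-orbits \cite{Vogan}.

For $k\leq d$ we give $F_k$ the quotient norm $|\cdot|$ coming from $H$. For $k>d$ we let $|\cdot|$ be the quotient norm for the surjection
\[
\mu_k\colon\ \mf p_\C^{\otimes(k-d)}\otimes F_d\to F_k ,
\]
where the left-hand side is a tensor product of Hilbert spaces. We call $|\cdot|$ the \textit{coefficient norm}. Up to equivalence, uniformly in $k$, it depends only on the $S(\mf p_\C)$-module $F$. For $\xi\in F(z)^*$ let $|\xi|$ be the norm of its pull-back to $F_0\oplus\dots\oplus F_d$. Then
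\begin{equation}\label{EqEval}
|\xi(f)|\leq|z|^{k-d}\,|\xi|\,|f|\qquad\text{for }f\in F_k,\ k\geq d .
\end{equation}

\begin{Definition}
An \textit{entire section} of $F$ is a series $f=\sum_kf_k$ with $f_k\in F_k$ and $|f_k|^{1/k}\to0$. Its \textit{exponential type} is $\limsup_k(k!\,|f_k|)^{1/k}$.
\end{Definition}

Entire sections are the global holomorphic sections of the coherent sheaf defined by $F$, whose support is $\AV(V)$. By \eqref{EqEval} they have values $f(z)\in F(z)$. On symmetric tensors of degree $k$, the tensor norm and the supremum on the unit sphere agree up to a factor polynomial in $k$. Hence, apart from its terms of degree less than $d$, a section has type at most $\tau$ precisely when it is represented by an entire function $\mf p_\C^*\to F_d$ of exponential type at most $\tau$ in the usual sense.

\subsection{Analytic vectors}

By a theorem of Harish-Chandra all vectors of $V$ are analytic. So for $v\in V$ the map $g\mapsto\pi(g)v$ extends holomorphically to a neighbourhood of $G$ in $G_\C$. We also use the following theorem of Schmid \cite{Schmid}; see \cite{KS,GKKS} for proofs.

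\begin{Theorem}\label{ThSchmid}
A vector of $H$ is analytic for $G$ if and only if it is analytic for $K$. Every such vector is a finite sum $\sum_i\pi(\phi_i)v_i$ with $\phi_i\in C_c^\infty(G)$ and $v_i\in V$.
\end{Theorem}

By moving derivatives onto the $\phi_i$, we may take the $v_i$ from any set which generates $V$ over $U(\mf g_{0,\C})$.

\section{The Fock space}\label{SecFock}

\subsection{Definition and properties}

\begin{Definition}
For $f\in F_k$ set $\|f\|:=\min\{\|v\|\colon v\in V_k,\ \sigma_k(v)=f\}$. The \textit{Fock space} $\mc F$ is the Hilbert space direct sum of the spaces $(F_k,\|\cdot\|)$.
\end{Definition}

At this point the elements of $\mc F$ are only formal series.

\begin{Theorem}[growth of the Fock norm]\label{ThGrowth}
There is a constant $C$ such that
\[
C^{-k-1}\,k!\,|f|\leq\|f\|\leq C^{k+1}\,k!\,|f|
\]
for all $k$ and all $f\in F_k$.
\end{Theorem}

The substance is the first inequality. It says that corrections of lower order cannot make a vector much smaller than its symbol suggests.

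For the proof we replace $V_k$ by $V_{k+d}$. This changes $|\cdot|$ and $k!$ only by factors polynomial in $k$. By \eqref{EqShift} we may thus assume, in this subsection and in Appendix~\ref{App}, that
\[
V_k=U_k(\mf g_{0,\C})V_0,
\]
and that $|\cdot|$ is the quotient norm from $\mf p_\C^{\otimes k}\otimes V_0$. Let $e_1,\dots,e_r$ be an orthonormal basis of $V_0$.

We need two lemmas. The first extends a linear form on $F_k$ to $V$, with bounds which make its Taylor series converge. It is proved in Appendix~\ref{App}.

\begin{Lemma}\label{LemMajorant}
There is a constant $C$ with the following property. For every $k$ and every $\lambda\in F_k^*$ there is a linear form $w$ on $V$ such that $w=\lambda\circ\sigma_k$ on $V_k$ and
\[
|w(Y_1\cdots Y_Nv)|\leq C^{N+1}\,\frac{N!}{k!}\,|\lambda|\,|Y_1|\cdots|Y_N|\,\|v\|
\]
for all $N\geq0$, $Y_i\in\mf g_{0,\C}$ and $v\in V_0$.
\end{Lemma}

The second lemma recovers the norm of a vector from its matrix coefficients near the identity.

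\begin{Lemma}\label{LemBall}
For every sufficiently small $\varepsilon>0$ there is a constant $C$ with the following property. If $\Omega_K\leq\ell^2$ on all $K$-types of $u\in V$, then
\[
\|u\|\leq C^{\ell+1}\max_i\ \sup_{Y\in\mf g_{0,\C},\,|Y|<\varepsilon}\big|(\pi(\exp Y)e_i,u)\big| .
\]
\end{Lemma}

\begin{proof}
Exhaust $G$ by compact connected sets $B_1\subset B_2\subset\cdots$ containing the identity, such that every compact set lies in one of them. Let $S_m\subset H$ consist of the vectors $\sum_i\pi(\nu_i)e_i$, where the $\nu_i$ are complex measures on $B_m$ of total variation at most $m$. The set $S_m$ is convex, balanced and weakly compact, hence closed.

Let $D$ be the domain of $\exp\sqrt{\Omega_K}$, a Hilbert space for the norm $\|\exp(\sqrt{\Omega_K})v\|$. Its elements are analytic for $K$, so $D\subset\bigcup_mS_m$ by Theorem~\ref{ThSchmid}. By Baire's theorem some $S_m$ contains the unit ball of $D$. In particular $u\in e^\ell\|u\|S_m$. Write $\phi_i(g)=(\pi(g)e_i,u)$. Taking the inner product with $u$ gives
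\begin{equation}\label{EqBig}
\|u\|\leq mr\,e^\ell\max_i\sup_{B_m}|\phi_i| .
\end{equation}

There is a connected open neighbourhood $\mc U$ of $B_m$ in $G_\C$ on which the maps $g\mapsto\pi(g)e_i$ are holomorphic and bounded. So $|\phi_i|\leq C\|u\|$ on $\mc U$. Let $s$ be the maximum in the statement of the lemma. Applying Hadamard's three circles theorem along finitely many chains of balls in $\mc U$, we find $\vartheta\in(0,1)$, independent of $u$, with
\[
\sup_{B_m}|\phi_i|\leq s^\vartheta(C\|u\|)^{1-\vartheta}.
\]
Together with \eqref{EqBig} this gives $\|u\|\leq(Ce^\ell)^{1/\vartheta}s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThGrowth}]
We start with the upper bound. Cauchy's estimates for $Y\mapsto\pi(\exp Y)v$ give
\[
\big\|X^kv\big\|\leq C^{k+1}k!\,\|v\|\qquad\text{for }v\in V_0,\ X\in\mf p_\C,\ |X|=1 .
\]
Represent $f$ by a symmetric tensor $P\in S^k(\mf p_\C)\otimes V_0$ with $|P|=|f|$, and let $P_X\in V_0$ be its inner product with $X^{\otimes k}$. Averaging over the unit sphere of $\mf p_\C$, Schur's lemma gives
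\[
P=\dim S^k(\mf p_\C)\int X^{\otimes k}\otimes P_X\,\mathrm dX .
\]
So the vector $\dim S^k(\mf p_\C)\int X^kP_X\,\mathrm dX\in V_k$ has symbol $f$ and norm at most $C^{k+1}k!\,|f|$.

For the lower bound take $\lambda\in F_k^*$, and let $w$ be as in Lemma~\ref{LemMajorant}. Let $\Pi$ be the projection of $V$ onto the isotypic components of the $K$-types occurring in $V_k$. These have highest weights of length at most $C(k+1)$. Hence
\[
\Pi=\int_K\chi(\kappa)\pi(\kappa)\,\mathrm d\kappa
\]
for a function $\chi$ with $\|\chi\|_{L^1}\leq\|\chi\|_{L^2}\leq C^{k+1}$. By admissibility $\Pi$ has finite rank. Thus $w\circ\Pi=(\,\cdot\,,u)$ for some $u\in\Pi V$. For $Y\in\mf g_{0,\C}$ we get
\[
\big|\big(Y^Ne_i,u\big)\big|=\left|\int_K\chi(\kappa)\,w\big((\operatorname{Ad}(\kappa)Y)^N\pi(\kappa)e_i\big)\,\mathrm d\kappa\right|\leq C^{k+1}C^N\,\frac{N!}{k!}\,|\lambda|\,|Y|^N .
\]
Summing the Taylor series, we find $\varepsilon>0$, independent of $k$, such that
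\[
|(\pi(\exp Y)e_i,u)|\leq C^{k+1}|\lambda|/k!\qquad\text{for }|Y|<\varepsilon .
\]
Lemma~\ref{LemBall} with $\ell=C(k+1)$ now gives $\|u\|\leq C^{k+1}|\lambda|/k!$.

If $v\in V_k$ has symbol $f$, then $\Pi v=v$, and so
\[
|\lambda(f)|=|w(v)|=|(v,u)|\leq C^{k+1}|\lambda|\,\|v\|/k! .
\]
It remains to take the supremum over $\lambda$ and the minimum over $v$.
\end{proof}

\subsection{The reproducing kernel}

\begin{Corollary}[reproducing kernel of $\mc F$]\label{CorKernel}
There are constants $0<\tau\leq\tau'<\infty$ such that the following holds.
\begin{itemize}\itemsep=0pt
\item[$(1)$] Every element of $\mc F$ is an entire section of type at most $\tau'$.
\item[$(2)$] Every entire section of type less than $\tau$ belongs to $\mc F$.
\item[$(3)$] For $z\in\mf p_\C^*$ and $\xi\in F(z)^*$ there is a unique $\mathbb K_{z,\xi}\in\mc F$ with $\xi(f(z))=(f,\mathbb K_{z,\xi})$ for all $f\in\mc F$. It satisfies $\|\mathbb K_{z,\xi}\|\leq Ce^{C|z|}|\xi|$.
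\end{itemize}
\end{Corollary}

\begin{proof}
Parts (1) and (2) are the two inequalities of Theorem~\ref{ThGrowth}. By the first of them and \eqref{EqEval}, the form $\xi$ has norm at most $C^{k+1}|z|^{k-d}|\xi|/k!$ on $(F_k,\|\cdot\|)$ for $k\geq d$. Summing over $k$ gives (3).
\end{proof}

\section{The Segal--Bargmann transform}\label{SecSB}

\subsection{Definition and properties}

Let $W_k$ be the orthogonal complement of $V_{k-1}$ in $V_k$. The vector of least norm with a given symbol lies in $W_k$, so $\sigma_k\colon W_k\to F_k$ is unitary.

\begin{Definition}
The \textit{Segal--Bargmann transform} is the unitary map $\SB\colon H\to\mc F$ which equals $\sigma_k$ on $W_k$.
\end{Definition}

It is even and $K$-equivariant, and it maps $V$ onto $F$. We use it to regard the creation operators $T_X$ also as operators on $V$. Their adjoints $T_X^*$ for $X\in\mf p$ are the annihilation operators.

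\begin{Theorem}[coherent states]\label{ThCoherent}
For $z\in\mf p_\C^*$ and $\xi\in F(z)^*$ there is a vector $\psi_{z,\xi}\in H$ with $\|\psi_{z,\xi}\|\leq Ce^{C|z|}|\xi|$ and
\[
\xi\big(\SB v(z)\big)=(v,\psi_{z,\xi})\qquad\text{for all }v\in H .
\]
The map $\xi\mapsto\psi_{z,\xi}$ is an antilinear bijection from $F(z)^*$ onto the space
\[
\big\{\psi\in H\colon T_X^*\psi=\overline{z(X)}\psi\ \text{ for all }X\in\mf p\big\}.
\]
In particular, this space is non-zero if and only if $z\in\AV(V)$.
\end{Theorem}

\begin{proof}
Put $\psi_{z,\xi}=\SB^{-1}\mathbb K_{z,\xi}$ and use Corollary~\ref{CorKernel}. The eigenvalue equation says that the linear form $(\,\cdot\,,\SB\psi)$ on $F$ vanishes on $\mf m_zF$. So every $\psi_{z,\xi}$ solves it. Conversely, a solution defines an element $\xi\in F(z)^*$, and it equals $\psi_{z,\xi}$ because $V$ is dense.
\end{proof}

Whenever $H$ is an $L^2$-space, $\SB$ is therefore an integral transform with kernel $\overline{\psi_{z,\xi}}$. Suppose that $z$ lies in an open orbit of $\AV(V)$ and that the ideal of this orbit annihilates $F$ near $z$. Then $F(z)$ is Vogan's isotropy representation \cite{Vogan}, and the dimension of the eigenspace is the multiplicity of the orbit in the associated cycle.

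If $V$ is a unitary lowest weight module of a Lie group and $V_0$ is its lowest $K$-type, then $T_X=\pi(X)$ for $X\in\mf p^+$. So we recover the transforms of \cite{HKMO,Mollers}, up to normalisation.

\subsection{The Fock model}

The \textit{Fock representation} of $\mf g$ on $F$ is $\rho(X):=\SB\circ\pi(X)\circ\SB^{-1}$.

Suppose that $V$ carries an even non-degenerate superhermitian form $\langle\cdot\,,\cdot\rangle$ which is invariant:
\[
\langle\pi(X)u,v\rangle=-(-1)^{|X||u|}\langle u,\pi(X)v\rangle\qquad\text{for }X\in\mf g .
\]
We transport it to $F$. We call the form \textit{adapted} if the $W_k$ are mutually orthogonal for it. This holds for unitary representations of $G$, and for unitary representations of $(G,\mf g)$ in the sense of \cite{CCTV}. It also holds for an indefinite form if no two of the $W_k$ have a $K$-type in common.

For an adapted form and $X\in\mf g$ we define the \textit{Bessel operator} $\mc B_X\colon F_{k+1}\to F_k$ by
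\begin{equation}\label{EqBessel}
\langle T_Xf,g\rangle=(-1)^{|X||f|}\langle f,\mc B_Xg\rangle .
\end{equation}
The Bessel operators supercommute, because the $T_X$ do. Iterating \eqref{EqBessel} expresses the form through the Bessel operators and its restriction to $F_0$. It is thus a Bessel--Fischer product as in \cite{HKMO,BCD}.

\begin{Proposition}[action on the Fock space]\label{PropModel}
For an adapted form and $X\in\mf g$ we have
\[
\rho(X)=T_X+D_X-\mc B_X ,
\]
where $D_X$ preserves the degree. Suppose moreover that $\mf g_1=0$, and that there is a unitary operator $\Theta$ which acts on $V_0$ by a scalar and satisfies $\Theta\pi(X)\Theta^{-1}=\pi(\theta X)$. Then $D_X=0$ for $X\in\mf p$.
\end{Proposition}

\begin{proof}
We have $\pi(X)W_k\subset V_{k+1}$, and the component in $W_{k+1}$ is $T_X$. By invariance, $\pi(X)W_k$ is orthogonal to $V_{k-2}$ for the form, which is non-degenerate on each $W_j$. So there are no components below $W_{k-1}$. Comparing invariance with \eqref{EqBessel} shows that the component in $W_{k-1}$ is $-\mc B_X$.

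The operator $\Theta$ preserves each $V_k$, hence each $W_k$, and it acts on $F_k$ by a scalar. For $X\in\mf p$ it therefore both commutes and anticommutes with $D_X$.
\end{proof}

\section{The exponential type of a unitary representation}\label{SecType}

In this section $\mf g_1=0$ and $H$ is an infinite-dimensional irreducible unitary representation of $G$. Let $|\beta|$ be the largest length of a weight of $K$ in $\mf p_\C$, and put
\[
\tau_0:=\sqrt2/|\beta| .
\]
Let $(X_i)$ be an orthonormal basis of $\mf p$, write $T_i=T_{X_i}$, and set
\[
A:=\sum_iT_iT_i^*,\qquad B:=\sum_iT_i^*T_i .
\]
The Casimir operator of $G$ acts by a real scalar $\omega$, so $\sum_i\rho(X_i)^*\rho(X_i)=\Omega_K-\omega$. The three terms in Proposition~\ref{PropModel} have different degrees. Taking the part of degree zero, we find
\begin{equation}\label{EqCasimir}
A+B+\sum_iD_{X_i}^*D_{X_i}=\Omega_K-\omega .
\end{equation}

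\subsection{A universal bound}

\begin{Theorem}[universal type]\label{ThType}
There are constants $C$ and $N$ such that
\[
\|f\|\leq C(k+1)^N\,k!\,\tau_0^{-k}\,|f|\qquad\text{for all }f\in F_k .
\]
Hence $\mc F$ contains every entire section of type less than $\tau_0$. Moreover, for some $N'$ all coherent states satisfy
\[
\|\psi_{z,\xi}\|\geq C^{-1}(1+|z|)^{-N'}e^{\tau_0|z|}\,|\xi| .
\]
\end{Theorem}

\begin{proof}
The highest weights in $F_k$ have length at most $k|\beta|+C$. By \eqref{EqCasimir} there is thus a constant $C_0>0$ with
\[
A+B\leq c_k:=(k|\beta|+C_0)^2\qquad\text{on }F_k .
\]
Regard $\mu_k$ as a map into $(F_k,\|\cdot\|)$, and put $O_k=\mu_k\mu_k^*\prod_{j=1}^k(2/c_j)$. Then $O_0=1$ and
\begin{equation}\label{EqRec}
c_kO_k=2\sum_iT_iO_{k-1}T_i^*\qquad\text{for }k\geq1 .
\end{equation}
Let $O=O_0\oplus\dots\oplus O_k$, extended by zero, and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. By \eqref{EqRec},
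\begin{align*}
\sum_i\|T_iO-OT_i\|_2^2&=\tr\big((A+B)O^2\big)-2\sum_i\tr(OT_iOT_i^*)\\
&\leq\sum_{j=0}^kc_j\|O_j\|_2^2-\sum_{j=1}^kc_j\|O_j\|_2^2=c_0\dim V_0 .
\end{align*}
The block of $T_iO-OT_i$ from $F_k$ to $F_{k+1}$ is $T_iO_k$. Hence $\sum_i\|T_iO_k\|_2^2\leq c_0\dim V_0$. We also have
\[
\sum_i\|O_{k+1}T_i\|_2^2=\tr\big(AO_{k+1}^2\big)\leq c_{k+1}\|O_{k+1}\|_2^2 .
\]
Now \eqref{EqRec} and the Cauchy--Schwarz inequality give
\[
c_{k+1}\|O_{k+1}\|_2^2=2\sum_i\tr\big(O_{k+1}T_i(T_iO_k)^*\big)\leq2(c_{k+1}c_0\dim V_0)^{1/2}\|O_{k+1}\|_2 .
\]
So the operators $O_k$ are uniformly bounded, and $\|\mu_k\|^2\leq C\prod_{j=1}^k(c_j/2)$. This proves the first inequality, and with it the statement about sections.

Finally, choose unit vectors $e\in V_0$ and $X\in\mf p_\C$ with $|\xi(e)|=|\xi|$ and $z(X)=|z|$. Then
\[
|z|^k|\xi|=\big|\xi\big(T_X^ke\big)\big|\leq\|\mu_k\|\,\|\psi_{z,\xi}\| .
\]
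Take $k=\lfloor\tau_0|z|\rfloor$ and apply Stirling's formula.
\end{proof}

\subsection{Ladder representations}

We call $H$ a \textit{ladder representation} if two conditions hold. First, each $F_k$ is irreducible under $K$ with highest weight $\gamma+k\beta$, where $\beta$ is a longest weight of $\mf p_\C$. Second, $D_X=0$ for $X\in\mf p$. Minimal representations satisfy the first condition \cite{Vogan81}. They satisfy the second when $\theta$ is inner, by Proposition~\ref{PropModel}. The minimal representation of ${\rm SO}_0(p,q)$ with $p,q\geq3$ satisfies both, see Section~\ref{SecOsp}.

For the cases treated in \cite{BK}, the asymptotics below can also be read off from the norm formulas given there. We give each fibre $F(z)$ the quotient norm from $V_0$.

\begin{Proposition}[optimality]\label{PropLadder}
Let $H$ be a ladder representation and let $z\in\AV(V)$ with $|z|=1$. For a suitable $a\in\R$, the squared norm of $\mc F$ is equivalent to
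\[
\int_0^\infty\int_K|f(t\,\kappa\cdot z)|^2\,(1+t)^ae^{-2\tau_0t}\,\mathrm d\kappa\,\mathrm dt .
\]
No section of type greater than $\tau_0$ belongs to $\mc F$.
\end{Proposition}

\begin{proof}
The operators $A$ and $B$ act on $F_k$ by scalars $A_k$ and $B_k$, with $A_k>0$ for $k\geq1$. By \eqref{EqCasimir}, $A_k+B_k$ is a quadratic polynomial in $k$ with leading term $|\beta|^2k^2$. By Weyl's formula, $d_k=\dim F_k$ is a polynomial in $k$, say of degree $\delta$. Taking traces gives $d_kB_k=d_{k+1}A_{k+1}$, so
\[
d_kA_k+d_{k+1}A_{k+1}=d_k(A_k+B_k).
\]
It follows that $d_kA_k$ is a polynomial plus a multiple of $(-1)^k$. Hence, for some $\alpha\in\R$,
\[
A_k=\tau_0^{-2}k^2\big(1+\alpha/k+O\big(k^{-2}\big)\big).
\]
Since $\mu_k\mu_k^*=A_1\cdots A_k$, we obtain for $f\in F_k$
\[
\|f\|^2=A_1\cdots A_k\,|f|^2\asymp(k+1)^\alpha(k!)^2\tau_0^{-2k}|f|^2 .
\]
This proves the last statement.

Evaluation $(F_k,|\cdot|)\to F(z)$ is a coisometry. Schur orthogonality therefore gives
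\[
\int_K|f(\kappa\cdot z)|^2\,\mathrm d\kappa=\frac{\dim F(z)}{d_k}\,|f|^2,
\]
and shows that different degrees are orthogonal. Finally,
\[
\int_0^\infty t^{2k}(1+t)^ae^{-2\tau_0t}\,\mathrm dt\asymp(k+1)^{a-1/2}(k!)^2\tau_0^{-2k}.
\]
So we can take $a=\alpha+\delta+\frac12$.
\end{proof}

\section{The minimal representation of $\mf{osp}(p,q|2n)$}\label{SecOsp}

Let $M=p-2n\geq3$ and $q\geq2$, with $M+q$ even. We use supervariables $x_i$ on $\R^{p|2n}$ and even variables $y_\alpha$ on $\R^q$. On each space we take a supersymmetric form whose even part is positive definite, and we write $r^2=x\cdot x$. The derivatives are normalised as in \cite{BCD}, so that $\partial_ir^2=2x_i$.

Let $\mc H_a$ and $\mc H'_b$ be the spaces of harmonic polynomials of degree $a$ in $x$ and of degree $b$ in $y$. The Fischer decomposition \cite{DS} identifies $\mc H_a$ with the polynomials of degree $a$ modulo $r^2$, and similarly for $\mc H'_b$.

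\subsection{The conformal model}

The Lie superalgebra $\mf g=\mf{osp}(p,q|2n)$ acts on superfunctions on the cone $x\cdot x=y\cdot y\neq0$. It is spanned by $\mf{osp}(p|2n)\oplus\mf{so}(q)$ and the operators
\[
L_{i\alpha}=x_i\partial_\alpha+y_\alpha\partial_i .
\]
Put $\ell_0=\frac12\max(M,q)-1$ and $\nu=\frac12|M-q|$. For $k\geq0$ define $\ell$, $a$ and $b$ by
\[
\ell=\ell_0+k=a+\tfrac M2-1=b+\tfrac q2-1 .
\]
Then $a=a_0+k$ and $b=b_0+k$, where $\{a_0,b_0\}=\{0,\nu\}$. Set
\[
W_k:=\operatorname{span}\big\{h(x)g(y)r^{-2\ell}\colon h\in\mc H_a,\ g\in\mc H'_b\big\},\qquad V:=\bigoplus_{k\geq0}W_k .
\]
The polynomials $x_i^+h:=x_ih-\frac{r^2}{2\ell}\partial_ih$ and $y_\alpha^+g:=y_\alpha g-\frac{y\cdot y}{2\ell}\partial_\alpha g$ are harmonic. We substitute them into
\[
L_{i\alpha}\big(hg\,r^{-2\ell}\big)=(x_ih\,\partial_\alpha g+\partial_ih\,y_\alpha g)r^{-2\ell}-2\ell\,x_ih\,y_\alpha g\,r^{-2\ell-2}.
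\]
The mixed terms cancel on the cone, and we are left with
\begin{equation}\label{EqConf}
L_{i\alpha}\big(hg\,r^{-2\ell}\big)=-2\ell\,(x_i^+h)(y_\alpha^+g)\,r^{-2\ell-2}+\frac1{2\ell}(\partial_ih)(\partial_\alpha g)\,r^{-2\ell+2}.
\end{equation}
So $V$ is a Harish-Chandra supermodule generated by $V_0=W_0$, with $V_k=W_0\oplus\dots\oplus W_k$. For $n=0$ it is the conformal model of the minimal representation of ${\rm O}(p,q)$ \cite{KO}. We use this model rather than the Schr\"odinger model of \cite{BF}.

Different $W_k$ have different ${\rm SO}(q)$-types. So they are the spaces $W_k$ of Section~\ref{SecSB} for every Hilbert globalisation, and every invariant form is adapted. By \eqref{EqConf}, $F_k$ is the space of superpolynomials of bidegree $(a,b)$ in $(z,w)\in\C^{p|2n}\times\C^q$, modulo $z\cdot z$ and $w\cdot w$. The operator $L_{i\alpha}$ has symbol $z_iw_\alpha$.

\subsection{The Fock model and the transform}

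We represent elements of $F$ by harmonic polynomials. On $F_k$ we define
\[
\langle f,f'\rangle:=\frac1\ell\,f(\partial)\overline{f'}\,\Big|_{z=w=0},
\]
where the bar conjugates the coefficients, and we declare different $F_k$ orthogonal. We write $\int_S$ for the normalised integral over the product of the unit supersphere \cite{DS} and the unit sphere. We also put $\widetilde I_\nu(2\sqrt t)=\sum_kt^k/(k!\,(k+\nu)!)$.

\begin{Theorem}[explicit Fock model]\label{ThOsp}
With the notation above the following holds.
\begin{itemize}\itemsep=0pt
\item[$(1)$] The subalgebra $\mf{osp}(p|2n)\oplus\mf{so}(q)$ acts on $F$ by linear vector fields, and on $F_k$
\[
\rho(L_{i\alpha})=z_iw_\alpha-\frac{\ell-1}\ell\,\partial_i\partial_\alpha .
\]
\item[$(2)$] The form $\langle\cdot\,,\cdot\rangle$ is superhermitian, invariant and non-degenerate. With $t=(z\cdot\overline{z'})(w\cdot\overline{w'})$, its reproducing kernel is
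\[
(z\cdot\overline{z'})^{a_0}(w\cdot\overline{w'})^{b_0}\big(\ell_0\widetilde I_\nu(2\sqrt t)+t\,\widetilde I_{\nu+1}(2\sqrt t)\big).
\]
\item[$(3)$] With $c=2^\nu(M/2)_{a_0}(q/2)_{b_0}/\nu!$, the Segal--Bargmann transform of $v\in V$ is
\[
\SB v(z,w)=c\int_Sv(x,y)\,(x\cdot z)^{a_0}(y\cdot w)^{b_0}\,{}_2F_2\left(\begin{matrix}\ell_0+1,\ \ell_0+1\\ \ell_0,\ \nu+1\end{matrix};-2(x\cdot z)(y\cdot w)\right).
\]
\end{itemize}
\end{Theorem}

\begin{proof}
By \eqref{EqConf}, the transform sends $hg\,r^{-2\ell}\in W_k$ to $\gamma_kh(z)g(w)$, where $\gamma_0=1$ and $-2\ell\gamma_{k+1}=\gamma_k$. Thus $\gamma_k=(-2)^{-k}/(\ell_0)_k$. The second term of \eqref{EqConf} then acquires the coefficient $\gamma_{k-1}/(2\ell\gamma_k)=-(\ell-1)/\ell$. This proves (1).

The Fischer product $f(\partial)\overline{f'}|_0$ is superhermitian and invariant under $\mf{osp}(p|2n)\oplus\mf{so}(q)$. On harmonic polynomials it makes $x_i^+y_\alpha^+$ adjoint to $\partial_i\partial_\alpha$. With the factor $1/\ell$ the adjoint becomes $\frac{\ell-1}\ell\partial_i\partial_\alpha$, so the form is invariant. For $h\in\mc H_a$ we have
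\begin{equation}\label{EqRepr}
h(\partial_x)(x\cdot z)^a=a!\,h(z),
\end{equation}
and $(x\cdot z)^a$ is harmonic in $x$ modulo $z\cdot z$. So the form is non-degenerate, with reproducing kernel
\[
\sum_k\frac\ell{a!\,b!}(z\cdot\overline{z'})^a(w\cdot\overline{w'})^b .
\]
Writing $\ell=\ell_0+k$ gives (2).

By Pizzetti's formula \cite{DS} and \eqref{EqRepr}, the normalised integral of $h(x)(x\cdot z)^{a'}$ over the supersphere is
\[
\delta_{aa'}\,\frac{a!}{2^a(M/2)_a}\,h(z)\mod z\cdot z .
\]
The same holds in $y$. So the kernel of $\SB$ is
\[
\sum_k\gamma_k\,\frac{2^{a+b}(M/2)_a(q/2)_b}{a!\,b!}\,(x\cdot z)^a(y\cdot w)^b .
\]
Now (3) follows from $(M/2)_a=(M/2)_{a_0}(\ell_0+1)_k$, the same identity for $(q/2)_b$, and $a!\,b!=k!\,\nu!\,(\nu+1)_k$.
\end{proof}

Let $\mc B(z_i)=(M-2+2\mathbb E)\partial_i-z_i\Delta$ be the Bessel operator of \cite{BCD}, and let $\mc B(w_\alpha)$ be its analogue on $\C^q$. They act on the harmonic representatives in $F_k$ as $(2\ell-2)\partial_i$ and $(2\ell-2)\partial_\alpha$. For $k\geq1$, part (1) therefore reads
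\[
\rho(L_{i\alpha})=z_iw_\alpha-\frac{\mc B(z_i)\mc B(w_\alpha)}{4\ell(\ell-1)} .
\]
For $n=0$ this has the shape found by Brylinski and Kostant \cite{BK}.

\appendix
\section{Proof of Lemma~\ref{LemMajorant}}\label{App}

Let $x_1,\dots,x_s$ be the union of orthonormal bases of $\mf k$ and $\mf p$. The free module $L=U(\mf g_{0,\C})\otimes V_0$ has a basis of ordered monomials $x^\alpha e_i$. Let $R$ be the kernel of $L\to V$.

\textbf{Step 1: the linear form.} Order the monomials first by the degree $|\alpha|$, then by $i$, and then lexicographically in $\alpha$. Call a monomial \textit{standard} if it is not the leading monomial of an element of $R$. The standard monomials of degree at most $k$ form a basis of $V_k$. Those of degree $k$ give a basis of $F_k$. They contain no letter from $\mf k$, since $\mf k$ annihilates $F$, so their symbols have coefficient norm at most one.

Define $w$ to be $\lambda\circ\sigma_k$ on the standard monomials of degree $k$, and zero on all other standard monomials. Then $w=\lambda\circ\sigma_k$ on $V_k$. We regard $w$ as a linear form on $L$ which vanishes on $R$.

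By Dickson's lemma there are finitely many $R_1,\dots,R_m\in R$, with leading coefficient one, such that every non-standard monomial is the leading monomial of some $x^\eta R_j$.

\textbf{Step 2: a norm.} Choose numbers $\varrho_1,\dots,\varrho_s,\varsigma_1,\dots,\varsigma_r\geq1$ and give $x^\alpha e_i$ the weight $\varrho^\alpha\varsigma_i$. Take their ratios large, in the order prescribed by the monomial order. We can then arrange the following for each $R_j$: the non-leading terms of top degree, counted with the absolute values of their coefficients, have total weight at most $\frac14$ of the weight of the leading term. For $t\geq1$ define
\[
\Big[\sum c_{\alpha,i}x^\alpha e_i\Big]:=\sum|c_{\alpha,i}|\,|\alpha|!\,t^{|\alpha|}\varrho^\alpha\varsigma_i .
\]
We use the same notation on $U(\mf g_{0,\C})$, omitting $\varsigma_i$. In this step and the next, constants do not depend on $t$.

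Consider a word $u$ of length $N$ in the $x_j$ which is ordered except for one letter, and let $\tilde u$ be the ordered monomial with the same letters. Let $\epsilon_N$ be the maximum of $[u-\tilde u]/[\tilde u]$ over such words. The misplaced letter reaches its place after fewer than $N$ transpositions. Each produces a commutator term, which is a combination of words $u'$ of length $N-1$ that are again ordered except for one letter. These satisfy $[\tilde u']\leq C[\tilde u]/(Nt)$. Hence
\[
\epsilon_N\leq(C/t)(1+\epsilon_{N-1}).
\]
For large $t$ we obtain $\epsilon_N\leq2C/t$ for all $N$. In particular,
\begin{equation}\label{EqMult}
\big[x^\alpha x_j-x^{\alpha+1_j}\big]\leq(C/t)\big[x^{\alpha+1_j}\big]\qquad\text{for all }\alpha\text{ and }j,
\end{equation}
where $1_j$ is the $j$th unit multi-index.

\textbf{Step 3: reduction.} Let $u$ be a non-standard monomial. Write $x^\eta R_j=u+u'$, where $u'$ is a combination of smaller monomials. The $R_j$ have bounded degree, so we can put $x^\eta R_j$ in order by applying \eqref{EqMult} a bounded number of times. The other terms of top degree contribute at most $\frac14[u]$ to $[u']$. The terms of lower degree, including all commutator terms, contribute at most $(C/t)[u]$. We now fix $t$ so large that $[u']\leq[u]$ always holds.

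\textbf{Step 4: the estimate.} We claim that
\[
|w(u)|\leq\frac{|\lambda|}{k!}\,[u]\qquad\text{for all }u\in L .
\]
It suffices to prove this for monomials. For standard monomials it holds by Step 1, because a monomial of degree $k$ has $[u]\geq k!$. For a non-standard monomial we have $w(u)=-w(u')$, so it follows from Step 3 by induction on the monomial order.

By \eqref{EqMult}, $[ux_j]\leq C(N+1)[u]$ for every $u\in U_N(\mf g_{0,\C})$. Therefore
\[
[Y_1\cdots Y_Nv]\leq C^{N+1}N!\,|Y_1|\cdots|Y_N|\,\|v\|,
\]
and the lemma follows. \qed

\end{document}
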